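\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\Hi{\mathcal H}
\def\Sc{\mathcal S}
\def\Ed{\mathcal E_\delta}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\Mat{\mathbb M}
\def\Ad{\operatorname{Ad}}
\def\id{\mathrm{id}}
\def\tr{\mathrm{tr}}
\def\e{\varepsilon}
\title{Impurity Scattering and Boundary Quantum Field Theory\\ on the Lorentz Hyperboloid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Longo and Rehren obtain boundary QFT nets from a unitary semigroup $\Ed(\A)$ attached to a chiral net $\A$, and determine its second quantization elements for the $U(1)$-current. We characterize the entire semigroup. For the $U(1)$-current, for every completely rational net, and for the fixed points of such a net under a compact group, $\Ed(\A)$ consists exactly of the unitaries that are limits of scattering operators of finite-level impurities of shrinking size. Without a hypothesis on the net this characterization is false. For every local M\"obius covariant net, however, the asymptotically complete impurities are dense, and $\Ed(\A)$ generates the full commutant of the dilations.
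\end{abstract}

\section{Introduction}
Longo and Witten \cite{LW} showed how to deform a boundary CFT by a causal unitary of the underlying chiral theory. Longo and Rehren \cite{LR} gave a thermal version on the interior of the hyperboloid $x^2-t^2=1$, $x>0$. Given a local M\"obius covariant net $\A$ on $\RR$, they consider the semigroup $\Ed(\A)$ of unitaries $V$ that commute with the dilations $U(t)=e^{itK}$ and satisfy
\[
V\A(1,\infty)V^*\subset\A(1,\infty)\ .
\]
Each such $V$ yields a local, boost covariant net, given in light-cone coordinates by $\A_V(I_1\times I_2)=V\A(I_1)V^*\vee\A(I_2^{-1})$. Their main theorem concerns the $U(1)$-current net $\A^{(0)}$: a second quantization unitary $\Gamma(V_0)$ lies in $\Ed(\A^{(0)})$ iff $V_0$ is a symmetric inner function of the one-particle dilation generator.

Later work has dealt mostly with the translation semigroup of \cite{LW}. Bischoff \cite{Bi} found elements of it for lattice and loop group nets. Bischoff and Tanimoto \cite{BT} used free fermions to find elements for $\A^{(0)}$ that are not of bosonic second quantization form. The linear theory of standard subspaces is available in any multiplicity, see \cite{LW} and, most recently, \cite{ANS}. It does not tell which unitaries preserve the half-line \emph{algebra}, and we know of no net for which either semigroup had been characterized in full.

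Here we remove the second quantization hypothesis from the theorem of Longo and Rehren, and we go beyond free fields. Our guide is Carath\'eodory's theorem: inner functions are limits of finite Blaschke products, which are the scattering functions of linear systems with finitely many internal states. We replace these systems by $n$-level quantum impurities, coupled to the net by a bounded selfadjoint $W\in\A(I)\otimes\Mat_n$. If the coupling is asymptotically complete, it has a unitary scattering operator $S_W$. Our main result, Theorem \ref{main}, says that for a unitary $V$ fixing the vacuum
\[
V\in\Ed(\A)\quad\Longleftrightarrow\quad V=\lim_k S_{W_k},\quad W_k\ \text{complete},\quad I_k\ \text{shrinking to a point}.
\]
It holds when $\A=\B^G$, with $\B$ completely rational and $G$ a compact, possibly trivial, group of internal symmetries. This includes $\A^{(0)}$. Like Carath\'eodory's theorem, it is a characterization by approximation and not a parametrization.

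Two further results hold for \emph{every} net. Complete impurities are dense, with no smallness condition on $W$ (Theorem \ref{dense}), and
\[
\Ed(\A)''=\{U(t):t\in\RR\}'
\]
(Theorem \ref{comm}). By contrast, the unitaries found in \cite{LR} commute with each other. The main theorem itself does not hold for every net: it fails for $\A\otimes\A$ whenever $\A$ is not strongly additive (Proposition \ref{nec}). We leave open whether it holds for all strongly additive nets with the split property.

M{\o}ller morphisms for perturbed equilibrium states go back to Robinson \cite{Ro}; see \cite{MB} for completeness at weak coupling. The idea of deducing completeness from an input signal that resets the scatterer comes from the scattering theory of quantum Markov chains \cite{KM,GKL,GHK}. The reduction of a general $V$ to the flip on two copies adapts a device from quantum cellular automata \cite{ANW}. The flip is then realized by means of M\"uger's twisted sectors \cite{Mu}.

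\section{Basic definitions}
A \emph{net} is a local M\"obius covariant net $\A$ on $\RR$, acting on a separable Hilbert space $\Hi\neq\CC\Omega$, with unique vacuum $\Omega$ and vacuum state $\omega$. We use the logarithmic coordinate:
\[
M(I)=\A(e^I),\qquad M=M(\RR)=\A(\RR^+),\qquad \tau_t=\Ad U(t)\ ,
\]
so that $\tau_tM(I)=M(I+t)$. Elements of $M(I)$ with $I$ bounded are called \emph{local}. Scalar products are linear on the right.

We use the following standard facts \cite{GF,FJ}. Each $M(I)$ is a type III$_1$ factor with $\Omega$ cyclic and separating. These algebras are continuous from inside and from outside in $I$, and Haag duality holds on the circle. The state $\omega$ is KMS for $\tau$ on $M$ at $\beta=2\pi$. The spectrum of $K$ on $\Omega^\perp$ is Lebesgue, hence
\begin{equation}\label{mix}
\tau_t(x)\to\omega(x)1\quad\text{$\sigma$-weakly as }|t|\to\infty,\qquad x\in M .
\end{equation}

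Every $V\in\Ed(\A)$ fixes $\Omega$ up to a phase and satisfies $VMV^*=M$ \cite[Sect.~3.1]{LR}. We always normalize $V\Omega=\Omega$. Thus $\Ed(\A)$ is the semigroup of $\omega$-preserving automorphisms of $M$ that map $M(0,\infty)$ into itself. It is strongly closed in the unitary group.

\subsection{Impurities}
A \emph{reservoir} is a von Neumann algebra $B$ with a faithful normal state and the dynamics for which this state is $\beta$-KMS. We put $N=M\otimes B$, in standard form with modular conjugation $J$, and $N(I)=M(I)\otimes B$. We identify $M$ with $M\otimes1$ and keep the symbols $\omega,\Omega,\tau,K$ for the product system.

Let $I=(a,b)$ be bounded. An \emph{impurity state in $I$} is a faithful normal state $\psi$ on $N$ that is $\beta$-KMS for a flow $\tau^\psi_t=\Ad z_t\circ\tau_t$, where $z$ is a strongly continuous unitary $\tau$-cocycle with
\begin{equation}\label{loc}
z_t\in N(a,b+t),\qquad z_{-t}\in N(a-t,b),\qquad t\geq0 .
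\end{equation}
The two conditions are equivalent, as $z_{-t}=\tau_{-t}(z_t^*)$. We write $\xi$ for the vector of $\psi$ in the natural cone.

An \emph{impurity in $I$} is a selfadjoint $W\in N(I)$. By its Dyson series, $z_t=e^{it(K+W)}e^{-itK}$ satisfies \eqref{loc}. By Araki's perturbation theory \cite{BR,DJP}, the vector $\Omega_W=e^{-\beta(K+W)/2}\Omega$ defines after normalization an impurity state $\omega_W$ with this cocycle, and
\begin{equation}\label{araki}
(K+W)\Omega_W=JWJ\,\Omega_W,\qquad e^{-\beta\|W\|/2}\leq\|\Omega_W\|\leq e^{\beta\|W\|/2}.
\end{equation}
One also has the chain rule $(\omega_W)_{W'}=\omega_{W+W'}$. We call $W$ \emph{finite} if $B$ is a matrix algebra $\Mat_n$. In that case we may absorb the Hamiltonian of $B$ into $W$ and take the normalized trace $\tr$ as reservoir state.

\subsection{The scattering operator}
Let $\psi$ be an impurity state in $(a,b)$. For local $x\in M$ put
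\[
\gamma_\pm(x)=\lim_{t\to\pm\infty}\tau^\psi_{-t}\tau_t(x)=\lim_{t\to\pm\infty}z_{-t}xz_{-t}^*\ .
\]
By \eqref{loc} these expressions are eventually constant, and by \eqref{mix} we have $\psi\circ\gamma_\pm=\omega$. Hence $\gamma_\pm$ extend to normal embeddings $M\to N$, with $\gamma_\pm\tau_t=\tau_t^\psi\gamma_\pm$. Moreover
\begin{equation}\label{finite}
\gamma_-=\Ad z_t\ \text{ on }M(-\infty,a+t),\qquad \gamma_+=\Ad z_{-t}\ \text{ on }M(b-t,\infty),\qquad t\geq0 .
\end{equation}
Define isometries by $w_\pm x\Omega=\gamma_\pm(x)\xi$. The \emph{scattering operator} is $S_\psi=w_-^*w_+$, a contraction on $\Hi$ commuting with $U$. By \eqref{finite} with $t=0$,
\begin{equation}\label{corr}
(x\Omega,S_\psi y\Omega)=\psi(x^*y),\qquad x\in M(-\infty,a),\ y\in M(b,\infty),
\end{equation}
and this determines $S_\psi$ by the Reeh--Schlieder property. For $\psi=\omega_W$ we write $S_W$. It does not change if $W$ is translated.

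We say that $\psi$, or $W$, is \emph{complete} if $\gamma_\pm(M)=N$. Then $S_\psi$ is unitary and implements $\gamma_-^{-1}\gamma_+$.

\begin{proposition}\label{causal}
Let $\psi$ be a complete impurity state in $(a,b)$. Then $U(b-a)S_\psi\in\Ed(\A)$. Moreover $\gamma_-$ fixes $M\cap M(a,\infty)'$ pointwise, and $\gamma_+$ fixes $M\cap M(-\infty,b)'$ pointwise.
\end{proposition}
\begin{proof}
We claim that $z_t^*Xz_t\to\gamma_-^{-1}(X)$ strongly as $t\to\infty$, for every $X\in N$. This is clear if $X=\gamma_-(x)$ with $x$ local. In general choose a bounded sequence $X_j\to X$ of such elements, converging strongly. Then
\[
\|z_t^*(X-X_j)z_t\Omega\|^2=\omega\big(\tau^\psi_{-t}(|X-X_j|^2)\big).
\]
This tends to zero uniformly in $t$, because $\omega$ is a norm limit of positive functionals dominated by multiples of the invariant state $\psi$. The claim follows.

By \eqref{loc}, $\gamma_-^{-1}$ therefore fixes $M\cap M(a,\infty)'$ and maps $M(a,\infty)$ into $N(a,\infty)\cap M=M(a,\infty)$. The case of $\gamma_+$ is symmetric. As $\gamma_+$ fixes $M(b,\infty)$, the automorphism $\tau_{b-a}\gamma_-^{-1}\gamma_+$ maps $M(b,\infty)$ into itself.
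\end{proof}

The \emph{moments} of an impurity $W$ are the $\omega$-expectations of the products of translates $\tau_t(W)$ and elements of $M$.

\begin{lemma}\label{cont}
Let $W_k,W$ be impurities in $I$, possibly with different reservoirs, with $\sup_k\|W_k\|<\infty$. If the moments of $W_k$ converge to those of $W$, then $S_{W_k}\to S_W$ weakly. If the reservoir is fixed and $W_k\to W$ strongly, then also $\Omega_{W_k}\to\Omega_W$ in norm.
\end{lemma}
\begin{proof}
Take $\chi\in C_c^\infty(\RR)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-r,r]$. By \eqref{araki}, $\Omega_W$ is within $\|W\|\|\Omega_W\|/r$ of
\[
\chi(K+W)\Omega_W=\int g(t)z_t\Omega\,dt ,
\]
where the Schwartz function $g$ is defined by $\chi(\lambda)e^{-\beta\lambda/2}=\int g(t)e^{it\lambda}dt$. By the Dyson series, convergence of the moments gives convergence of $\omega(z_s^*xz_t)$ for $x\in M$, and strong convergence of $W_k$ gives convergence of $z_t\Omega$. Now apply dominated convergence, let $r\to\infty$, and use \eqref{corr}.
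\end{proof}

\section{Constructing elements of $\Ed(\A)$}
In this section $\A$ is an arbitrary net.

\subsection{A criterion for completeness}
\begin{lemma}\label{crit}
Let $\psi$ be an impurity state in $(a,b)$ on $N=M\otimes\Mat_n$. Suppose there is a unitary $c\in M$ such that
\[
\operatorname{dist}\big(x\gamma_-(c)\xi,\ \gamma_-(M)\xi\big)\leq\tfrac13\|x\|,\qquad x\in N(-\infty,b).
\]
Then $\gamma_-(M)=N$. The same holds for $\gamma_+$, with $N(a,\infty)$ in place of $N(-\infty,b)$.
\end{lemma}
\begin{proof}
By Takesaki's theorem there is a $\psi$-preserving expectation $\mathsf E$ onto $\gamma_-(M)$. Its Jones projection $e$ commutes with $J$ and with the modular operator of $\xi$. Put $f=1-e$ and $D(x)=\gamma_-^{-1}\big(\mathsf E(x^*x)-\mathsf E(x)^*\mathsf E(x)\big)\geq0$. Then
\[
\|fx\gamma_-(y)\xi\|^2=\omega(y^*D(x)y),\qquad x\in N,\ y\in M .
\]
By \eqref{loc}, $\tau_t^\psi N(-\infty,b)=N(-\infty,b+t)$ for $t\geq0$. So if $x$ is a contraction in some $N(-\infty,s)$, the hypothesis gives
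\[
\omega\big(c^*\tau_{-t}(D(x))c\big)=\|fx\gamma_-(\tau_t c)\xi\|^2\leq\tfrac19
\]
for all large $t$. By \eqref{mix}, $\|fx\xi\|^2=\omega(D(x))\leq\frac19$. By Kaplansky's theorem this holds for all contractions $x\in N$.

Apply this to $x\gamma_-(y)$, with $y\in M$ an isometry. Every non-zero spectral projection of $D(x)$ is the range of such a $y$. Hence $\|D(x)\|\leq\frac19$, that is, $\|fxe\|\leq\frac13$. For a unitary $u\in N$ we obtain
\[
\|fuJu\xi\|\leq\|fue\|+\|fJu\xi\|\leq\tfrac23 .
\]
On a III$_1$ factor the unitary orbit of a normal state is norm dense in the normal states \cite{CS}. So the vectors $uJu\xi$ are dense in the unit vectors of the natural cone. A $J$-fixed vector $\eta$ is a difference of two orthogonal vectors of the cone, whence $\|f\eta\|\leq\frac{2\sqrt2}{3}\|\eta\|$. As $2\sqrt2<3$ and $f$ commutes with $J$, we have $f=0$.
\end{proof}

\subsection{Density of the complete impurities}
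We shall equip a given impurity with switches that are almost never activated in equilibrium, but respond to a suitable signal. They are provided by the following lemma, proved in Appendix \ref{appA}.

\begin{lemma}\label{probe}
There are $q_m\in M(-2/m,2/m)$ with $0\leq q_m\leq1$ and $q_m\to0$ strongly, with the following property. If $E$ is a finite union of bounded open intervals, there are unitaries $c_m\in\bigvee_{I\subset E}M(I)$ such that $c_m^*\tau_s(q_m)c_m\to1$ strongly for every $s\in E$.
\end{lemma}

\begin{theorem}\label{dense}
Let $W\in M(I)\otimes\Mat_n$ be a finite impurity and $\tilde I\supset\bar I$ an open interval. Then $W$ is the strong limit of a bounded sequence of complete impurities $W_m\in M(\tilde I)\otimes\Mat_n$. In particular $S_{W_m}\to S_W$ weakly.
\end{theorem}
\begin{proof}
Let $I=(a,b)$ and choose points $p_-<a<b<p_0<p_+$ of $\tilde I$. Put $L=p_+-p_-$ and $T=3L$. Let $e_{ij}$ be the matrix units of $\Mat_n$, and $f_{ij}$ those of a unital copy of $\Mat_n$ in $M(I)$. The selfadjoint unitary $\Sigma=\sum f_{ij}\otimes e_{ji}$ exchanges the two copies. For $0<\delta<\min(a-p_-,p_0-b,p_+-p_0)$, to be fixed later, put $X=\frac{\pi}{2\delta}(1-\Sigma)$ and
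\[
W_m=\big(1-\tau_{p_-}(q_m)\big)\big(1-\tau_{p_+}(q_m)\big)\big(W+\tau_{p_0}(q_m)X\big).
\]
For large $m$ the factors commute, and $W_m$ is an impurity in $(a_m,b_m)=(p_--\frac2m,p_++\frac2m)\subset\tilde I$. The sequence is bounded and converges strongly to $W$.

\medskip\noindent$\bullet$ \emph{The signal.} Let $c_m$ be given by Lemma \ref{probe} for $E=E_0\setminus G$, where
\[
E_0=(p_+-T,p_-+T),\qquad G=[p_--\delta,p_-]\cup[a-\delta,b]\cup[p_+-\delta,p_+].
\]
If $0<t<\delta$, then $p_\pm-t\notin\bar E$ and $p_0-t\in E$. If $|t|<T$ and $t\notin[0,\delta]$, then at least one of $p_\pm-t$ lies in $E$. Indeed, at least one of these two points lies in $E_0$. If one of them lies in $G$, the other lies in $E_0$. And both lie in $G$ only if $t\in[0,\delta]$.

\medskip\noindent$\bullet$ \emph{The evolution in presence of the signal.} Let $z^m$ and $\xi_m$ be the cocycle and unit vector of $W_m$. Put $T_m=T+2/m$ and $Z_m=(z^m_{-T_m})^*z^m_{T_m}$. This is the propagator from $-T_m$ to $T_m$ of the equation $\dot Z=i\tau_{-t}(W_m)Z$. Put
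\[
h(t)=1_{(0,\delta)}(t)\,\tau_{-t}(W+X),
\]
and let $R(t)\in N(a-\delta,b)$ solve $\dot R=ih(t)R$, $R(0)=1$. Then $R(\delta)\to e^{i\pi(1-\Sigma)/2}=\Sigma$ strongly as $\delta\to0$. We claim that for every vector $\zeta$
\begin{equation}\label{signal}
\lim_m\ \sup_y\|(Z_m-R(\delta))c_my\zeta\|=0 ,
\end{equation}
where $y$ runs through the unit balls of $M(-\infty,p_+-T)$ and $M(p_-+T,\infty)$.

The operators $c_m$, $y$ and $R(t)$ commute with each other. By Duhamel's formula the norm in \eqref{signal} is at most
\[
\int_{-T_m}^{T_m}\big\|\big(\tau_{-t}(W_m)-h(t)\big)\,y\,c_mR(t)\zeta\big\|\,dt .
\]
The integrand is uniformly bounded. If $|t|<T$ and $t\notin[0,\delta]$, then $\tau_{-t}(W_m)$ has a factor $1-\tau_s(q_m)$ with $s\in E$. For large $m$ this factor commutes with $y$, and $(1-\tau_s(q_m))c_mR(t)\zeta\to0$. If $0<t<\delta$, then $y$ commutes with $\tau_{-t}(W_m)-h(t)$ for large $m$, and $c_m^*(\tau_{-t}(W_m)-h(t))c_m\to0$ strongly. In both cases the integrand tends to zero uniformly in $y$. This proves \eqref{signal}.

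\medskip\noindent$\bullet$ \emph{Conclusion.} Let $x=\sum x_{ij}\otimes e_{ij}$ be a contraction in $N(-\infty,p_+-T)$, and put $x'=\Sigma x\Sigma=\sum x_{ij}f_{ij}\in M$. Then $x'$ commutes with $c_m$, and
\[
xZ_m-Z_mx'=x(Z_m-\Sigma)-(Z_m-\Sigma)x' .
\]
So \eqref{signal} gives
\[
\limsup_m\ \sup_x\|(xZ_m-Z_mx')c_m\zeta\|\leq\|(R(\delta)-\Sigma)\zeta\|+\sum_{i,j}\|(R(\delta)-\Sigma)f_{ij}\zeta\| .
\]
Take $\zeta=z_T^*\xi$, where $z$ and $\xi$ belong to $W$. This vector does not depend on $\delta$, so we may fix $\delta$ such that the right-hand side is less than $\frac14$. By Lemma \ref{cont}, $\zeta_m=(z^m_{T_m})^*\xi_m\to\zeta$. For large $m$ we thus have $\|(xZ_m-Z_mx')c_m\zeta_m\|\leq\frac13$ for all $x$ as above.

Now $c_m$ and $x'$ lie in $M(-\infty,a_m+T_m)$. Multiplying by $z^m_{-T_m}$ and using \eqref{finite} for $\psi=\omega_{W_m}$, we get
\[
\big\|\tau^{\psi}_{-T_m}\tau_{T_m}(x)\,\gamma_-(c_m)\xi_m-\gamma_-(x'c_m)\xi_m\big\|\leq\tfrac13 .
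\]
Here $\tau_{T_m}(x)$ runs through the unit ball of $N(-\infty,b_m)$. Applying $\tau^\psi_{T_m}$, we obtain the hypothesis of Lemma \ref{crit} with $c=\tau_{T_m}(c_m)$. So $\gamma_-$ is onto.

Replacing $\zeta$ by $R(\delta)^*\zeta$ shows that \eqref{signal} also holds for $Z_m^*-R(\delta)^*$. The same argument, with $x\in N(p_-+T,\infty)$ and $\zeta=z_{-T}^*\xi$, shows that $\gamma_+$ is onto. We take $\delta$ small enough for both.
\end{proof}

\subsection{The von Neumann algebra generated by the semigroup}
\begin{theorem}\label{comm}
For every net $\A$ we have $\Ed(\A)''=\{U(t):t\in\RR\}'$.
\end{theorem}
\begin{proof}
Let $C$ commute with $\Ed(\A)$. We must show that $C$ is a function of $K$. It commutes with $U$, since $U(t)\in\Ed(\A)$ for $t\geq0$. By Proposition \ref{causal} and Theorem \ref{dense}, it commutes with $S_W$ for every finite impurity $W$.

For local $W,y\in M$ put $L_Wy\Omega=\int[\tau_t(W),y]\Omega\,dt$. For the impurity $\lambda W$, with $W=W^*$, the Dyson series gives
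\[
(S_{\lambda W}-1)y\Omega=w_-^*\big(\gamma_+(y)-\gamma_-(y)\big)\xi=-i\lambda L_Wy\Omega+o(\lambda).
\]
Here we used that $\xi\to\Omega$ and that $w_-$, hence $w_-^*$, tends strongly to $1$ as $\lambda\to0$. Likewise $(S_{\lambda W}^*-1)y\Omega=i\lambda L_Wy\Omega+o(\lambda)$. By linearity in $W$,
\begin{equation}\label{weak}
(C^*x\Omega,L_Wy\Omega)=(L_{W^*}x\Omega,Cy\Omega)\qquad\text{for all local }W,x,y .
\end{equation}

Let $u,v,x,y$ be local and selfadjoint, with zero vacuum expectation. We have
\[
U(-s)L_{\tau_s(u)v}\,y\Omega=\int\tau_t(u)U(-s)[\tau_t(v),y]\Omega\,dt+\int\tau_{-s}\big([\tau_t(u),y]\big)\tau_{t-2s}(v)\Omega\,dt ,
\]
and both integrals run over a fixed compact set. Let $|s|\to\infty$. The second integrand tends weakly to zero. Indeed, for local $d,d'$ the weak limit points of $\tau_{2s}(d')\tau_s(d)$ are central in $M$, so $\omega(\tau_{2s}(d')\tau_s(d)\tau_t(v))\to0$. The first integral tends weakly to $\int\omega([\tau_t(v),y])U(t)u\Omega\,dt$.

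Disintegrate $\Omega^\perp$ over the spectrum of $K$, and write $x(k)$ and $C(k)$ for the components of $x\Omega$ and $C$. The KMS condition gives
\[
\omega([\tau_t(v),y])=\int e^{-itk}(1-e^{-\beta k})(v(k),y(k))\,dk .
\]
So the limit just found has components $2\pi(1-e^{-\beta k})(v(k),y(k))\,u(k)$. Now use \eqref{weak} with $W=\tau_s(u)v$ and with $\tau_s(x)$ in place of $x$. Since $L_{W^*}=L_{\tau_{-s}(v)u}$ commutes with $U$, the limit $s\to\infty$ gives
\[
\int(1-e^{-\beta k})\Big(x(k)\otimes v(k),\big(C(k)\otimes1-1\otimes C(k)\big)u(k)\otimes y(k)\Big)dk=0 .
\]
Translating $x$ shows that the integrand vanishes almost everywhere. Countably many such vectors are total in almost every fibre. Hence $C(k)\otimes1=1\otimes C(k)$, so $C(k)$ is a scalar for almost all $k$.
\end{proof}

\section{Characterization of the semigroup}
Let $\Sc_\A(I)$ be the weak closure of the set of $S_W$, with $W$ a finite impurity in $I$. It depends only on the length of $I$. Put $\Sc_\A=\bigcap_I\Sc_\A(I)$.

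By Theorem \ref{dense}, a unitary belongs to $\Sc_\A$ iff it is a strong limit of unitaries $S_{W_k}$, with $W_k$ complete finite impurities in intervals shrinking to a point. By Proposition \ref{causal}, such a unitary belongs to $\Ed(\A)$. We now turn to the converse.

\subsection{Approximation by finite impurities}
\begin{lemma}\label{hyper}
If $W$ is an impurity in $I$ whose reservoir $(B,\phi)$ is an injective III$_1$ factor with separable predual, then $S_W\in\Sc_\A(I)$.
\end{lemma}
\begin{proof}
By \cite{Ha}, $B$ is an infinite tensor product of matrix algebras with faithful states. Let $\mathsf E_k$ be the associated expectation onto the product $B_k$ of the first $k$ factors. The faithful states $\phi_k=\phi\circ\mathsf E_k$ converge to $\phi$ in norm, so their modular unitaries converge strongly. The modular group of $\phi_k$ restricts to that of $\phi|_{B_k}$. Finally $W_k=(\id\otimes\mathsf E_k)(W)\to W$ strongly. So Lemma \ref{cont} applies to $W_k$ with reservoir $(B_k,\phi|_{B_k})$.
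\end{proof}

The cocycle of an impurity state need not have a bounded generator. The next proposition, proved in Appendix \ref{appB}, shows that such states give nothing new in the limit.

\begin{proposition}\label{smooth}
If $\psi$ is an impurity state on $M$ in $I$, then $S_\psi\in\Sc_\A(\tilde I)$ for every open interval $\tilde I\supset\bar I$.
\end{proposition}

\subsection{Reduction to the flip}
Let $F$ be the flip on $\Hi\otimes\Hi$. It is an internal symmetry of $\A\otimes\A$, so $F\in\Ed(\A\otimes\A)$.

\begin{proposition}\label{reduce}
If $M$ is injective and $F\in\Sc_{\A\otimes\A}$, then $\Ed(\A)\subset\Sc_\A$.
\end{proposition}
\begin{proof}
We move the field into a second copy of the net, apply $V$ there, and move it back. The second copy becomes part of the reservoir.

Let $V\in\Ed(\A)$ and $\e>0$. Put $\hat M(I)=M(I)\otimes M(I)$, $\hat V=1\otimes V$ and $\theta=\Ad\hat V$. Let $W_1\in\hat M(-\e,0)\otimes\Mat_n$ be a complete impurity with scattering operator $S$. Let $W_2$ be its translate to $(0,\e)$, acting on a second copy of $\Mat_n$. Denote their M{\o}ller maps by $\gamma^1_\pm$ and $\gamma^2_\pm$. Then
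\[
W=W_1+\theta(W_2)\in M(-\e,\e)\otimes B,\qquad B=M\otimes\Mat_n\otimes\Mat_n ,
\]
is an impurity for $\A$, and $S_W\in\Sc_\A(-\e,\e)$ by Lemma \ref{hyper}.

The isomorphism $\Phi=(\gamma^1_+\theta)\otimes\id$ of $\hat M\otimes\Mat_n$ onto $M\otimes B$ carries $\omega$ to $\omega_{W_1}\otimes\tr$. Since $V\in\Ed(\A)$, the operator $\theta(W_2)$ lies in $\hat M(0,\infty)\otimes\Mat_n$, where $\gamma^1_+\otimes\id$ acts trivially. So $\Phi(W_2)=\theta(W_2)$, and the chain rule gives $\omega_W\circ\Phi=\omega_{W_2}$.

Let $x\in M(-\infty,-\e)\otimes1$ and $y\in M(\e,\infty)\otimes1$. Then $\Phi(y)=y=\gamma^2_+(y)$, and $x=\gamma^1_-(x)=\Phi(x')$ with $x'=(S\hat V)^*xS\hat V$. By Proposition \ref{causal}, $\Ad(S\hat V)$ maps $\hat M(0,\infty)$ into $\hat M(-\e,\infty)$. So $x'$ commutes with $\hat M(0,\infty)$, and $\gamma^2_-(x')=x'$ by the same proposition. Hence
\[
\omega_W(x^*y)=\omega_{W_2}\big(\gamma^2_-(x')^*\gamma^2_+(y)\big)=(x'\Omega,Sy\Omega)=(x\Omega,S\hat VS\,y\Omega).
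\]
By \eqref{corr}, $S_W$ is the compression of $S\hat VS$ to $\Hi\otimes\Omega$. By hypothesis we can let $S\to F$ strongly, and $F\hat VF=V\otimes1$. Thus $V\in\Sc_\A(-\e,\e)$.
\end{proof}

\subsection{Realizing the flip}
A net is \emph{completely rational} if it is split, strongly additive and of finite $\mu$-index \cite{KLM}.

\begin{lemma}\label{rational}
If $\B$ is completely rational and $V$ is an internal symmetry of $\B$ of finite order, then $V\in\Sc_\B$.
\end{lemma}
\begin{proof}
Here $M$ refers to $\B$. Let $g=\Ad V^*$ and $I=(a,b)$. M\"uger \cite{Mu} proves that a completely rational net has $g$-twisted sectors of finite dimension. This means that for any bounded interval there is an endomorphism of the net that is the identity on its left and $g$ on its right, and that restricts to a normal endomorphism of finite index on the algebra of each larger bounded interval. A M\"obius transformation makes $\RR^+$ such a larger interval. We obtain an endomorphism $\rho$ of $M$, equal to $\id$ on $M(-\infty,a)$ and to $g$ on $M(b,\infty)$, with a faithful normal expectation $\mathsf E:M\to\rho(M)$.

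Put $\psi=\omega\circ\rho^{-1}\circ\mathsf E$. Its $\beta$-KMS flow satisfies $\tau^\psi_t\rho=\rho\tau_t$ and has the form $\Ad z_t\circ\tau_t$, with $z$ the rescaled Connes cocycle. As $g$ commutes with $\tau$, for $t\geq0$ the map $\Ad z_t=\tau_t^\psi\tau_{-t}$ is trivial on $M(-\infty,a)$ and on $M(b+t,\infty)$. Strong additivity and Haag duality give $z_t\in M(a,b+t)$. So $\psi$ is an impurity state in $I$. For $x,y$ as in \eqref{corr},
\[
\psi(x^*y)=\psi\big(\rho(x^*g^{-1}(y))\big)=(x\Omega,Vy\Omega).
\]
Thus $S_\psi=V$. Since $I$ is arbitrary, Proposition \ref{smooth} completes the proof.
\end{proof}

\begin{lemma}\label{orb}
Let $G$ be a compact group of internal symmetries of a net $\B$, and $Q$ the projection onto the $G$-invariant vectors. Then $Q\Sc_\B Q\subset\Sc_{\B^G}$.
\end{lemma}
\begin{proof}
Again $M$ refers to $\B$, and $\alpha$ denotes the action of $G$. Let $W\in M(I)\otimes\Mat_n$ be an impurity, $I=(a,b)$. It suffices to show that $QS_WQ\in\Sc_{\B^G}(\tilde I)$ whenever $\tilde I\supset\bar I$.

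\medskip\noindent$\bullet$ \emph{Invariant impurities.} Suppose that $W$ is invariant under $\alpha\otimes\Ad\pi$, for a unitary representation $\pi$ of $G$ on $\CC^n$.

As $M^G$ is a factor, $G$ acts ergodically on $(M^G)'\cap M$, so $\omega$ is a trace on this algebra \cite{HLS}. The algebra is $\tau$-invariant, hence pointwise fixed by $\tau$, hence trivial by \eqref{mix}. Thus $\alpha$ is minimal on $M$, and by M\"obius covariance on $M(I)$. A minimal action with infinite fixed point algebra realizes every finite-dimensional representation on a Hilbert space of isometries with support $1$, see \cite[Sect.~3]{ILP}. So there are $s_i\in M(I)$ with
\[
s_i^*s_j=\delta_{ij},\qquad\sum_i s_is_i^*=1,\qquad\alpha_g(s_i)=\sum_j\pi(g)_{ji}s_j .
\]
The map $\Xi(x\otimes e_{ij})=s_ixs_j^*$ is an equivariant isomorphism of $M\otimes\Mat_n$ onto $M$ that fixes $M(-\infty,a)$ and $M(b,\infty)$. The state $\omega_W\circ\Xi^{-1}$ is an impurity state in $I$, with the $G$-invariant cocycle $\sum s_i(z_t)_{ij}\tau_t(s_j^*)$. Its restriction to $M^G$ is therefore an impurity state for $\B^G$. By \eqref{corr} its scattering operator is $QS_WQ$, and Proposition \ref{smooth} applies.

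\medskip\noindent$\bullet$ \emph{General impurities.} By Lemma \ref{cont} and the Peter--Weyl theorem, we may assume that the orbit of $W$ under $\alpha\otimes\id$ spans a finite-dimensional real space. Write $\alpha_g(W)=\sum f_i(g)W^i$ in a basis of this space. The $f_i\in C(G)$ are real, and their span is invariant under the left translations $\lambda$.

Consider $\tilde W=\sum W^i\otimes f_i$, with reservoir $\Mat_n\otimes L^\infty(G)$ and the Haar state on $L^\infty(G)$. On $M$, the state $\omega_{\tilde W}$ is the average of the states $\omega_W\circ\alpha_g$. So it agrees with $\omega_W$ on $M^G$, and $QS_{\tilde W}Q=QS_WQ$.

Let $P_k$ be the projection of $L^2(G)$ onto the polynomials of degree at most $k$ in the $f_i$. It commutes with $\lambda$. Its rank $d_k$ is a Hilbert function, hence eventually a polynomial in $k$, so $d_{k-r}/d_k\to1$ for each $r$. The finite impurities
\[
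W_k=\sum_i W^i\otimes P_kf_iP_k\in M(I)\otimes\Mat_n\otimes\Mat_{d_k}
\]
are invariant under $\alpha\otimes\id\otimes\Ad\lambda$, and $\|W_k\|\leq\|W\|$. The state $f\mapsto\tr(P_kfP_k)$ on $C(G)$ is left invariant, so it is the Haar state. A product of $r$ compressions $P_kf_iP_k$ agrees with the compression of the product on the range of $P_{k-r}$. Hence the moments of $W_k$ converge to those of $\tilde W$. Lemma \ref{cont} and the first step finish the proof.
\end{proof}

\begin{theorem}\label{main}
Let $\A=\B^G$, where $\B$ is a completely rational net and $G$ is a compact, possibly trivial, group of internal symmetries. For a unitary $V$ on the vacuum Hilbert space of $\A$, with $V\Omega=\Omega$, the following are equivalent:
\begin{itemize}
\item[$(i)$] $V\in\Ed(\A)$;
\item[$(ii)$] $V$ is the strong limit of the scattering operators $S_{W_k}$ of complete impurities $W_k\in M(-1/k,1/k)\otimes\Mat_{n_k}$.
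\end{itemize}
The implication $(ii)\Rightarrow(i)$ holds for every net.
\end{theorem}
\begin{proof}
By the remarks opening this section, it remains to prove $\Ed(\A)\subset\Sc_\A$. The net $\B\otimes\B$ is completely rational, so its flip lies in $\Sc_{\B\otimes\B}$ by Lemma \ref{rational}. Lemma \ref{orb}, applied to $G\times G$, gives $F\in\Sc_{\A\otimes\A}$. The local algebras of $\B$ are injective by the split property, and so are their fixed point algebras. Now apply Proposition \ref{reduce}.
\end{proof}

Some hypothesis on the net is needed.

\begin{proposition}\label{nec}
If $F\in\Sc_{\A\otimes\A}$, then $\A$ is strongly additive. Hence $(i)\Rightarrow(ii)$ fails for $\A\otimes\A$ whenever $\A$ is not strongly additive.
\end{proposition}
\begin{proof}
Let $a<b$, $x\in M\cap M(a,\infty)'$ and $y\in M\cap M(-\infty,b)'$. Let $W$ be a complete impurity for $\A\otimes\A$ in $(a,b)$. By Proposition \ref{causal}, $\gamma_-$ fixes $x\otimes1$ and $\gamma_+$ fixes $1\otimes y$. Applying $\gamma_-^{-1}$ to these commuting operators, we see that $x\otimes1$ commutes with $S_W(1\otimes y)S_W^*$. Letting $S_W\to F$ gives $xy=yx$.

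The algebra $M\cap M(a,\infty)'$ is the one assigned to $(0,e^a)$ by the dual net of $\A$. The dual net is strongly additive and has the same half-line algebras as $\A$ \cite{GLW}. So the relative commutant of this algebra in $M$ is $M(a,\infty)$. Thus $y\in\bigcap_{a<b}M(a,\infty)=M(b,\infty)$. We have shown that $M\cap M(-\infty,b)'=M(b,\infty)$, which by Haag duality is strong additivity.
\end{proof}

\section{Classes of models}
If $V_k\to V$ in $\Ed(\A)$, the generators $V_kxV_k^*$ of the boundary net $\A_{V_k}$ converge strongly to those of $\A_V$, and all their correlation functions converge. So, whenever Theorem \ref{main} applies, every net $\A_V$ on the hyperboloid is in this sense a limit of the impurity models with $V_k=U(2/k)S_{W_k}$.

\subsection{The $U(1)$-current and its derivatives}
The net $\A^{(0)}$ is the fixed point net of the completely rational net $SU(2)_1$ under a maximal torus. Theorem \ref{main} therefore characterizes all of $\Ed(\A^{(0)})$. The net $\A^{(k)}$ of the $k$-th derivative of the current has $\A^{(0)}$ as its dual net \cite{GLW}, and hence has the same semigroup. So the characterization also covers $\Ed(\A^{(k)})$, provided the impurities are taken in the dual net.

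\subsection{Virasoro nets}
The net $\mathrm{Vir}_c$ is completely rational for $c<1$ \cite{KL}, and $\mathrm{Vir}_1$ is the fixed point net of $SU(2)_1$ under $SO(3)$ \cite{Re}. So Theorem \ref{main} applies for $c\leq1$.

For every $c$ the M\"obius representation on $\Omega^\perp$ is reducible. By Theorem \ref{comm}, $\Ed(\mathrm{Vir}_c)$ is thus non-commutative, although the net has no non-trivial internal symmetry. For $c>1$ strong additivity fails \cite{BS}. Hence $\mathrm{Vir}_c\otimes\mathrm{Vir}_c$ is a diffeomorphism covariant, split net whose semigroup is strictly larger than the set of unitary limits in Theorem \ref{main}.

\bigskip
\appendix
\noindent{\LARGE\bf Appendix}

\section{Proof of Lemma \ref{probe}}\label{appA}
Let $\nu_r$ be the translation automorphisms of $\A$ in the original coordinate. As $\omega$ is not a trace on $\A(0,1)$, there is a unitary $u\in\A(0,1)$ with $\omega\circ\Ad u^*\neq\omega$ on $\A(0,1)$. The product $\theta=\prod_{j\in\mathbb Z}\Ad\nu_j(u^*)$ is an automorphism of the quasi-local C$^*$-algebra of $\A$. Put
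\[
\bar\omega=\int_0^1\omega\circ\theta\circ\nu_r\,dr .
\]
Then $\bar\omega\neq\omega$. Otherwise purity of $\omega$ would give $\int_0^s\omega\circ\theta\circ\nu_r\,dr=s\omega$ for all $s\in(0,1)$, and so $\omega\circ\theta=\omega$. We may therefore choose $k$ and a selfadjoint $x\in\A(-k,k)$ with $\omega(x)=0$ and $\bar\omega(x)=1$.

Let $\kappa_m$ be the automorphism given by the affine map $\lambda\mapsto1+\lambda/m^2$. Then $\kappa_m(u)\in M(0,m^{-2})$. For large $m$ put
\[
A_m=m\int_0^{1/m}\tau_r\kappa_m(x)\,dr\in M(-2/m,2/m),\qquad c_m=\prod_j\tau_{j/m^2}\kappa_m(u),
\]
where the product is over the $j$ with $(j/m^2,(j+1)/m^2)\subset E$.

Fix $s\in E$. Then $c_m^*\tau_s(A_m)c_m$ is the average, over $r\in(s,s+1/m)$, of the operators $y_r=c_m^*\tau_r\kappa_m(x)c_m$. Each $y_r$ has norm $\|x\|$ and is localized within $O(m^{-2})$ of $r$.

The conformal cluster theorem \cite{FJ} bounds the truncated vacuum correlation of two contractions, localized in intervals of length at most $\ell$ at distance $d$, by a constant times $(\ell/d)^2$. So the truncated correlation of $y_r$ and $y_{r'}$ tends to zero uniformly for $|r-r'|\geq m^{-3/2}$. The remaining pairs have relative measure $O(m^{-1/2})$. Hence the vacuum variance of the average tends to zero.

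For large $m$ the function $r\mapsto\omega(y_r)$ has period $m^{-2}$ on $(s,s+1/m)$. Only a bounded number of factors of $c_m$ contribute to $y_r$, and the affine transformations $\kappa_m^{-1}\tau_{r/m^2}\kappa_m$ converge to $\nu_r$, locally uniformly in $r$. So the mean of $\omega(y_r)$ over a period tends to $\bar\omega(x)=1$.

As $\Omega$ is separating, $c_m^*\tau_s(A_m)c_m\to1$ strongly. Without $c_m$, the same variance estimate gives $A_m\to0$ strongly. Take $q_m=\min(A_m^2,1)$.\qed

\section{Proof of Proposition \ref{smooth}}\label{appB}
We use Araki's relative entropy $\mathsf S(\chi\|\Theta)$ of normal positive functionals, its monotonicity under restriction, and Pinsker's inequality $\|\chi-\chi'\|^2\leq2\,\mathsf S(\chi\|\chi')$ for states \cite{OP}. We write $A\chi A^*=\chi(A^*\cdot A)$.

Let $\Theta$ be a faithful normal positive functional and $\partial$ the generator of its $\beta$-KMS flow. Call an element \emph{smooth} if its orbit is $C^1$ in norm. If $x=x^*$ is smooth and $g\in C_c^\infty(\RR)$, then $g(x)$ is smooth and $\|\partial g(x)\|\leq C_g\|\partial x\|$ \cite[Thm.~3.2.32]{BR}. If $R$ is a smooth unitary, then $R\Theta R^*$ is the unnormalized Araki perturbation of $\Theta$ by $k_R=-iR\,\partial(R^*)$. The perturbation formula for relative entropy \cite{DJP,OP} then gives, for every normal state $\chi$,
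\begin{equation}\label{ent}
\mathsf S(R^*\chi R\,\|\,\Theta)=\mathsf S(\chi\,\|\,R\Theta R^*)=\mathsf S(\chi\|\Theta)+\beta\chi(k_R).
\end{equation}

Let $\psi$ be an impurity state on $M$ in $(a,b)$, with cocycle $z$. Fix $\e>0$ with $(a-\e,b+2\e)\subset\tilde I$. We construct finite impurities whose equilibrium states approach $\psi$ up to a unitary localized in $\tilde I$.

\medskip\noindent$\bullet$ \emph{Smooth approximate intertwiners.} For $f\in L^2(0,\e)$ and $j\in\mathbb Z$ put
\[
v_j(f)=\e^{-1/2}\int_0^\e e^{-2\pi ijs/\e}f(s)z_s^*\,ds\in M(a,b+\e).
\]
By Parseval's identity $\sum_jv_j(f)^*v_j(f)=\|f\|_2^2$. Fix $g\in C_c^\infty(0,\e)$ with $\|g\|_2=1$, and put $v_j=v_j(g)$ and $h_n=\sum_{|j|\leq n}v_j^*v_j$. Then $h_n\uparrow1$. For small $t$ the cocycle identity gives
\[
\tau_t(v_j)z_t^*=e^{2\pi ijt/\e}\,v_j\big(g(\cdot-t)\big).
\]
This is $C^1$ in norm. In $\tau^\psi_t(h_n)$ the phases cancel, so $h_n$ is smooth for $\psi$, with $\|\partial h_n\|\leq2\|g'\|_2$ for all $n$.

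\medskip\noindent$\bullet$ \emph{A trial state.} Let $r_n$ be the spectral projection of $h_n$ for $[\frac14,1]$. We claim that there are normal states $\psi_n$ with $\psi_n(r_n)=1$ and $\mathsf S(\psi_n\|\psi)\to0$.

Take a real smooth function $\vartheta$ with $\vartheta=\pi/2$ on $[0,\frac14]$ and $\vartheta(1)=0$. Put $C_n=\cos\vartheta(h_n)$ and $D_n=\sin\vartheta(h_n)$. Then $C_n\to1$ and $D_n\to0$ strongly, and their derivatives are uniformly bounded. Apply \eqref{ent} on $M\otimes\Mat_2$ with
\[
\Theta=\psi\oplus\psi,\qquad\chi=\psi\oplus0,\qquad R^*=\begin{pmatrix}C_n&-D_n\\ D_n&C_n\end{pmatrix},
\]
and restrict to the diagonal. Since $\psi\circ\partial=0$, we get
\[
\mathsf S(C_n\psi C_n\|\psi)+\mathsf S(D_n\psi D_n\|\psi)\leq-i\beta\,\psi\big((C_n-1)\partial C_n+D_n\partial D_n\big)\longrightarrow0 .
\]
The second term on the left is at least $\psi(D_n^2)\log\psi(D_n^2)$, which tends to zero. So $\psi_n=C_n\psi C_n/\psi(C_n^2)$ has the required properties.

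\medskip\noindent$\bullet$ \emph{The impurity.} Let $d=2n+1$ and index $\Mat_{1+d}$ by $\{*\}\cup\{-n,\dots,n\}$. On $M\otimes\Mat_{1+d}$ consider
\[
\Theta=\psi\oplus\tfrac1n(\omega\otimes\tr),\qquad p=1-e_{**},\qquad Y=\sum_{|j|\leq n}v_j\otimes e_{j*}\ .
\]
We regard $h_n$, $r_n$ and $\psi_n$ as belonging to the corner of $e_{**}$. Up to a character in $t$, the flow of $\Theta$ maps $v\otimes e_{j*}$ to $\tau_t(v)z_t^*\otimes e_{j*}$. So $Y$ is a smooth contraction, and $Y^*Y=h_n$.

Take an odd real smooth function $\phi$ with $\phi=\pi/2$ on $[\frac12,1]$, and put $R=\exp\big(i\phi(Y+Y^*)\big)$. This is a smooth unitary in $M(a,b+\e)\otimes\Mat_{1+d}$. We have $Rr_n=iYh_n^{-1/2}r_n$, so $R\psi_nR^*$ is supported under $p$. By \eqref{loc}, $k_R\in M(\tilde I)\otimes\Mat_{1+d}$. Thus
\[
W_n=p\,k_R\,p\in M(\tilde I)\otimes\Mat_d
\]
is a finite impurity in $\tilde I$.

\medskip\noindent$\bullet$ \emph{Conclusion.} For a state $\chi$ supported under $p$, formula \eqref{ent} reads
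\[
\mathsf S(R^*\chi R\,\|\,\Theta)=\mathsf S(\chi\,\|\,\omega\otimes\tr)+\beta\chi(W_n)+\log n .
\]
By the Gibbs variational principle, the right-hand side is minimal at $\chi=\omega_{W_n}$. Comparing with $\chi=R\psi_nR^*$, we obtain
\[
\mathsf S(R^*\omega_{W_n}R\,\|\,\Theta)\leq\mathsf S(\psi_n\|\Theta)=\mathsf S(\psi_n\|\psi)\longrightarrow0 .
\]
Since $\Theta(1)=1+1/n$, Pinsker's inequality gives $\|R^*\omega_{W_n}R-\psi\oplus0\|\to0$. If $x$ and $y$ are localized to the left and to the right of $\tilde I$, they commute with $R$. Hence $\omega_{W_n}(x^*y)\to\psi(x^*y)$, and $S_{W_n}\to S_\psi$ weakly by \eqref{corr}.\qed

\begin{thebibliography}{99}\small
\bibitem{ANS} M.~S. Adamo, K.-H. Neeb, J. Schober, \emph{Unitary one-parameter groups and inclusions of standard subspaces in the Lax--Phillips picture}, arXiv:2612.12356.
\bibitem{ANW} P. Arrighi, V. Nesme, R. Werner, \emph{Unitarity plus causality implies localizability}, J. Comput. System Sci. 77 (2011).
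\bibitem{Bi} M. Bischoff, \emph{Models in boundary quantum field theory associated with lattices and loop group models}, Commun. Math. Phys. 315 (2012).
\bibitem{BT} M. Bischoff, Y. Tanimoto, \emph{Construction of wedge-local nets of observables through Longo--Witten endomorphisms. II}, Commun. Math. Phys. 317 (2013).
\bibitem{BR} O. Bratteli, D.~W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics} 1, 2, 2nd ed., Springer.
\bibitem{BS} D. Buchholz, H. Schulz-Mirbach, \emph{Haag duality in conformal quantum field theory}, Rev. Math. Phys. 2 (1990).
\bibitem{CS} A. Connes, E. St{\o}rmer, \emph{Homogeneity of the state space of factors of type III$_1$}, J. Funct. Anal. 28 (1978).
\bibitem{DJP} J. Derezi\'nski, V. Jak\v si\'c, C.-A. Pillet, \emph{Perturbation theory of W$^*$-dynamics, Liouvilleans and KMS-states}, Rev. Math. Phys. 15 (2003).
\bibitem{FJ} K. Fredenhagen, M. J\"or\ss, \emph{Conformal Haag--Kastler nets, pointlike localized fields and the existence of operator product expansions}, Commun. Math. Phys. 176 (1996).
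\bibitem{GF} F. Gabbiani, J. Fr\"ohlich, \emph{Operator algebras and conformal field theory}, Commun. Math. Phys. 155 (1993).
\bibitem{GHK} R. Gohm, F. Haag, B. K\"ummerer, \emph{Universal preparability of states and asymptotic completeness}, Commun. Math. Phys. 352 (2017).
\bibitem{GKL} R. Gohm, B. K\"ummerer, T. Lang, \emph{Non-commutative symbolic coding}, Ergodic Theory Dynam. Systems 26 (2006).
\bibitem{GLW} D. Guido, R. Longo, H.-W. Wiesbrock, \emph{Extensions of conformal nets and superselection structures}, Commun. Math. Phys. 192 (1998).
\bibitem{Ha} U. Haagerup, \emph{Connes' bicentralizer problem and uniqueness of the injective factor of type III$_1$}, Acta Math. 158 (1987).
\bibitem{HLS} R. H{\o}egh-Krohn, M.~B. Landstad, E. St{\o}rmer, \emph{Compact ergodic groups of automorphisms}, Ann. of Math. 114 (1981).
\bibitem{ILP} M. Izumi, R. Longo, S. Popa, \emph{A Galois correspondence for compact groups of automorphisms of von Neumann algebras with a generalization to Kac algebras}, J. Funct. Anal. 155 (1998).
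\bibitem{KL} Y. Kawahigashi, R. Longo, \emph{Classification of local conformal nets. Case $c<1$}, Ann. of Math. 160 (2004).
\bibitem{KLM} Y. Kawahigashi, R. Longo, M. M\"uger, \emph{Multi-interval subfactors and modularity of representations in conformal field theory}, Commun. Math. Phys. 219 (2001).
\bibitem{KM} B. K\"ummerer, H. Maassen, \emph{A scattering theory for Markov chains}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 3 (2000).
\bibitem{LR} R. Longo, K.-H. Rehren, \emph{Boundary quantum field theory on the interior of the Lorentz hyperboloid}, Commun. Math. Phys. 311 (2012), arXiv:1103.1141.
\bibitem{LW} R. Longo, E. Witten, \emph{An algebraic construction of boundary quantum field theory}, Commun. Math. Phys. 303 (2011).
\bibitem{MB} H. Maassen, D. Botvich, \emph{A Galton--Watson estimate for Dyson series}, Ann. Henri Poincar\'e 10 (2009).
\bibitem{Mu} M. M\"uger, \emph{Conformal orbifold theories and braided crossed $G$-categories}, Commun. Math. Phys. 260 (2005).
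\bibitem{OP} M. Ohya, D. Petz, \emph{Quantum Entropy and Its Use}, Springer, 1993.
\bibitem{Re} K.-H. Rehren, \emph{A new view of the Virasoro algebra}, Lett. Math. Phys. 30 (1994).
\bibitem{Ro} D.~W. Robinson, \emph{Return to equilibrium}, Commun. Math. Phys. 31 (1973).
\end{thebibliography}
\end{document}
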